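\documentclass[prb,onecolumn,amsmath,amssymb]{revtex4}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{obs}{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\epsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\title{Sub-exponential Lyapunov exponents in the quadratic family.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no orbit of a $C^3$ interval map has power-law sensitivity, and that no quadratic map has stretched exponential sensitivity on a set of positive measure. Between these two regimes, we construct quadratic maps for which almost all orbits separate at one prescribed rate, such as $\exp((\log n)^\gamma)$ with any $\gamma>1$, and satisfy a Pesin-type identity.
\end{abstract}

\maketitle

\section{Introduction.}

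In Ref.~[\onlinecite{TPZ}] the weak sensitivity of a map $T$ with zero Lyapunov exponent was modelled by a $q$-exponential, which for $q<1$ grows like $n^{1/(1-q)}$. Gaggero-Sager, Pujals and Sotolongo-Costa (Ref.~[\onlinecite{GPS}]) tested this model on Pomeau--Manneville, Boole and parabolic rational maps. From Aaronson's theorems (Ref.~[\onlinecite{Aa}]) they concluded that the derivative outgrows every polynomial there, and that no normalization turns its logarithm into a single number. Their argument needs an infinite invariant measure for which $\log|T'|$ is integrable. They left undetermined the rates of the quadratic family, where the model originated.

The Pesin-type identities of Refs.~[\onlinecite{Zw},\onlinecite{KB},\onlinecite{SV}] also concern intermittent maps, where the normalized growth is typically random. Almost sure rates for some non-integrable observables in infinite measure are found in Ref.~[\onlinecite{BS}]. At the Feigenbaum point the derivative fluctuates strongly (Ref.~[\onlinecite{Gr}]), and $q$-exponentials describe subsequences of times (Ref.~[\onlinecite{Ro}]). For arbitrary quadratic maps, the best result known to us is due to Keller and Arima (Refs.~[\onlinecite{Ke},\onlinecite{Ar}]). It says that the ordinary exponent exists almost everywhere, and vanishes unless there is an absolutely continuous invariant probability or an attracting cycle. It gives no rate when the exponent vanishes.

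Assuming nothing about invariant measures, we establish the following:
\begin{enumerate}
\item polynomial growth of the derivative is impossible along \emph{every} orbit of \emph{every} $C^3$ interval map;
\item no quadratic map has an exponent at a stretched exponential scale;
\item in between, a single almost sure exponent does exist for suitable quadratic maps, and the rate can be prescribed.
\end{enumerate}
The first two assertions extend the conclusions of Ref.~[\onlinecite{GPS}], and the third marks their limit: \emph{one quantity can describe the sub-exponential instability of typical orbits, but the growth it describes is never a $q$-exponential.}

The exposition goes as follows:
\begin{enumerate}
\item the results are stated in Section~\ref{scales};
\item polynomial and stretched exponential rates are excluded in Sections~\ref{poly} and~\ref{stretch};
\item the examples are built in Section~\ref{cheb}, and their typical orbits are studied in Section~\ref{typ}.
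\end{enumerate}
For standard facts of one-dimensional dynamics we follow Ref.~[\onlinecite{MS}]. Other borrowed tools are credited where they are used.

\section{Sub-exponential scales.}\label{scales}

For a map $T$ of a compact interval $I$, put
\[
L_n(x)=\log|(T^n)'(x)|.
\]
A quadratic map is $T(x)=x^2+c$, $-2\le c\le 1/4$, on its largest invariant compact interval. Measure always means Lebesgue measure.

\begin{defi}
Let $a_n\to\infty$. The map $T$ has an exponent at scale $a_n$ if $L_n(x)/a_n$ converges to a limit in $(0,\infty)$ on a set of positive measure. The limit may depend on $x$.
\end{defi}

A $q$-exponential with $q<1$ corresponds to $a_n=\log n$. This scale fails even for individual orbits, with a universal margin.

\begin{teo}\label{T1}
Let $T$ be a $C^3$ map of a compact interval. If the orbit of $x$ avoids the critical points and does not converge to a periodic orbit, then
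\begin{equation}\label{gap}
\limsup_{n\to\infty}\frac1{\log n}\max_{n\le i,j\le 5n}|L_i(x)-L_j(x)|\ge\frac14 .
\end{equation}
For $0<\gamma\le1$ there is no point of $I$ at which $L_n(x)/(\log n)^\gamma$ has a limit in $(0,\infty)$.
\end{teo}

The critical points may be flat, and there may be infinitely many. Recall next that $a_n$ is regularly varying of index $\alpha$ if $a_{[un]}/a_n\to u^\alpha$ for all $u>0$.

\begin{teo}\label{T2}
Let $a_n\to\infty$ be regularly varying of index $\alpha\in[0,1)$. If a quadratic map has an exponent at scale $a_n$, then $\alpha=0$ and the map is infinitely renormalizable.
\end{teo}

The remaining case does occur. Let $Z_n(x)$ be the largest interval around $x$ on which $T^n$ is monotone. Then $-\log|Z_n(x)|$ is the information carried by the first $n$ symbols of the itinerary of $x$.

\begin{teo}\label{T3}
Let $A(w)$ be positive and $C^2$ for large $w$. Assume that $A'(w)\to\infty$ and that $0\le A''(w)\le w^{-b}A'(w)$ for some $b\in(0,1)$ and all large $w$. Then there is an infinitely renormalizable quadratic map such that, for almost every $x$,
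\begin{equation}\label{pesin}
\lim_{n\to\infty}\frac{\log|(T^n)'(x)|}{A(\log n)}=\lim_{n\to\infty}\frac{-\log|Z_n(x)|}{A(\log n)}=1 .
\end{equation}
\end{teo}

Together, the three theorems give:
\begin{enumerate}
\item \emph{Among the unbounded scales $n^\alpha(\log n)^\gamma$ with $0\le\alpha<1$, a quadratic map with an exponent exists if and only if $\alpha=0$ and $\gamma>1$.} In that case the exponent can be any $\lambda>0$: take $A(w)=\lambda w^\gamma$.
\item The scale $\log n$ in Theorem~\ref{T1} is sharp, since $A(w)/w$ may tend to infinity as slowly as one wishes.
\item The scale $\exp((\log n)^\beta)$ occurs for every $\beta\in(0,1)$, while $n^\alpha$ occurs for no $\alpha\in(0,1)$.
\end{enumerate}

\begin{obs}
The maps of Theorem~\ref{T3} have a Cantor attractor and are not conservative, so there is no conflict with Ref.~[\onlinecite{Aa}]. We do not decide the sublinear scales of index one, such as $n/\log n$, nor all scales of index zero. Nothing is claimed about averages over ensembles.
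\end{obs}

\section{Polynomial rates.}\label{poly}

We prove Theorem~\ref{T1}. The tool is a second order distortion estimate, in the spirit of the cross-ratio estimates of Ref.~[\onlinecite{MS}]. Since $T$ is $C^3$, the trapezoid rule gives
\[
\frac{T(u)-T(w)}{u-w}=\frac{T'(u)+T'(w)}2+O(|u-w|^2).
\]
Let $K\ge1$. Suppose that $|T'(u)|,|T'(w)|\ge1/K$ and that $K|u-w|$ is below a small constant depending on $T$. Then $T'$ has no zero between $u$ and $w$. Comparing the arithmetic and geometric means, we get
\begin{equation}\label{trap}
\log\frac{|T(u)-T(w)|}{|u-w|}=\frac12\log|T'(u)T'(w)|+O(K^2|u-w|^2).
\end{equation}

Write $x_m=T^m(x)$. These points are distinct. If (\ref{gap}) fails, there is $\kappa<1/4$ such that for all large $n$
\[
K:=\exp\max_{n\le i,j\le5n}|L_i-L_j|\le n^\kappa .
\]
In particular $|T'(x_m)|\ge1/K$ for $n\le m<5n$. Choose $n\le i<j\le2n$ with $|x_i-x_j|\le|I|/n$, and put $d_l=|x_{i+l}-x_{j+l}|$.

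We claim that $d_l\le2Kd_0$ whenever $j+l\le5n$. If this holds for all $l'<l$, then $Kd_{l'}=O(K^2/n)$ is small, and (\ref{trap}) yields
\[
\log\frac{d_l}{d_0}=\frac{L_{i+l}-L_i}2+\frac{L_{j+l}-L_j}2+O(K^4/n)\le\log K+o(1).
\]
The claim follows by induction.

Code each $x_m$ by the component of $\{T'\ne0\}$ containing it. By the claim, this itinerary has a period $s(n)=j-i\le n$ on the window $2n\le m<5n$. Windows $n$ and $n+1$ share $3n-2$ positions, which is more than $s+s(n+1)$ for any $s\le n$ once $n$ is large.

Hence, as in Ref.~[\onlinecite{FW}], a period $s\le n$ of window $n$ is also a period of window $n+1$. Indeed, any pair $m,m+s$ in the latter can be moved into the overlap by a multiple of $s(n+1)$. So the itinerary is eventually periodic, with some period $s$.

For large $m$, the points with the same itinerary as $x_m$ form an interval, which $T^{2s}$ maps increasingly into itself. Thus the orbit converges to a periodic orbit. This contradiction proves (\ref{gap}).

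Now suppose that $L_n(x)\sim\lambda(\log n)^\gamma$ with $\lambda>0$ and $0<\gamma\le1$. Then (\ref{gap}) fails, so the orbit converges to a periodic orbit. If it lands there, then $L_n=\chi n+O(1)$ for some $\chi$, which is impossible.

Otherwise $L_n\to-\infty$, which is impossible as well. This is clear for a multiplier of modulus less than one. For modulus one, let $h=T^{2s}$, where $s$ is the period, and take a point $y$ far along the orbit. The intervals $[h^k(y),h^{k+1}(y)]$ have disjoint interiors, so distortion is bounded and
\[
(h^k)'(y)\le C\,\frac{|h^{k+1}(y)-h^k(y)|}{|h(y)-y|}\to0.
\]
Theorem~\ref{T1} is proved.\fin

\section{Stretched exponential rates.}\label{stretch}

From now on $T$ is quadratic. Its iterates have negative Schwarzian derivative. So if an inverse branch $\Psi$ of an iterate is defined on an open interval $V$, then $|\Psi'|^{-1/2}$ is concave. This gives the Koebe estimate
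\begin{equation}\label{koebe}
|\Psi''(y)/\Psi'(y)|\le 2/\mathrm{dist}(y,\partial V).
\end{equation}

Assume the hypothesis of Theorem~\ref{T2}, and fix a small $\e>0$. By Egorov's theorem, after multiplying $a_n$ by a constant, there is a set $E$ of positive measure with
\begin{equation}\label{E}
|L_n(x)-a_n|\le\e a_n\qquad(x\in E,\ n\ge n_0).
\end{equation}

\subsection{Finitely many renormalizations.}

A non-repelling cycle attracts almost every point, and then $L_n\to-\infty$ almost everywhere, as in Section~\ref{poly}. So all cycles are repelling.

If $T$ is not infinitely renormalizable, almost every orbit enters a cycle of intervals (Ref.~[\onlinecite{Ly}]), and $T$ is conservative on it (Ref.~[\onlinecite{BL}]). Since $a_{n+1}\sim a_n$, the set where the limit exists is forward invariant, so we may choose $E$ inside this cycle. Then some $x\in E$ has $T^t(x)\in E$ for infinitely many $t$. From $L_{2t}(x)=L_t(x)+L_t(T^tx)$ we get
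\[
(1+\e)a_{2t}\ge2(1-\e)a_t .
\]
For small $\e$ this contradicts $a_{2t}/a_t\to2^\alpha<2$.

\begin{obs}
This recurrence argument applies to the ergodic sums of any observable, integrable or not, over any conservative map.
\end{obs}

\subsection{Infinitely many renormalizations.}

Now let $T$ be infinitely renormalizable and $\alpha\in(0,1)$. Recurrence is no longer available. Instead we show that the position of an orbit of $E$ nearly determines its age, and that this is incompatible with the real bounds.

\begin{lem}\label{clock}
If $\e$ is small enough, then for all large $t\le t'$, the relation $T^t(E)\cap T^{t'}(E)\neq\emptyset$ implies $t'\le\frac54t$.
\end{lem}

\pf Let $y=T^t(x)=T^{t'}(x')$ with $x,x'\in E$. Then
\[
L_{t'}(y)=L_{t+t'}(x)-L_t(x)=L_{2t'}(x')-L_{t'}(x').
\]
Insert (\ref{E}) and divide by $a_{t'}$. For positive index, the convergence in the definition of regular variation is uniform on $(0,2]$ (Ref.~[\onlinecite{BGT}], Theorem 1.5.2). With $u=t/t'$ we obtain
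\[
(1+u)^\alpha-u^\alpha-(2^\alpha-1)\le6\e+o(1).
\]
The left side is strictly decreasing in $u$ and vanishes at $u=1$. So $u\ge4/5$ when $\e$ is small.\fin

An open interval $U$ symmetric about $0$ is \emph{nice} if the orbit of $\partial U$ never enters $U$. Pull-backs of a nice interval are nested or disjoint. Let $\rho(U)$ be the least $n\ge1$ with $T^n(U)\cap U\ne\emptyset$. We say that \emph{entry to $U$ extends to $V$} if, whenever $t\ge0$ is the first time with $T^t(x)\in U$, the map $T^t$ sends a neighbourhood of $x$ diffeomorphically onto $V$.

The principal nest of $U$ is $U=I^0\supset I^1\supset\cdots$, where $I^{j+1}$ is the component containing $0$ of the domain of the first return map to $I^j$. We use two real bounds. They hold, with some $\delta>0$, for all small enough intervals.
\begin{enumerate}
\item[(R1)] If $J$ is the interior of a restrictive interval, entry to $J$ extends to $(1+\delta)J$. See Ref.~[\onlinecite{Ma}], and Lemmas 7.2 and 7.4 of Ref.~[\onlinecite{Ko}].
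\item[(R2)] If the first return of $0$ to $I^{j-1}$ misses $I^j$, then $(1+\delta)I^{j+1}\subset I^j$. See Refs.~[\onlinecite{Ma},\onlinecite{SVa}].
\end{enumerate}

\begin{lem}\label{nest}
There are nested nice intervals $U_k$ shrinking to $0$, symmetric intervals $\hat U_k$, and $\delta'>0$ such that:
\begin{enumerate}
\item[(a)] $(1+\delta)U_k\subset\hat U_k$, and entry to $U_k$ extends to $\hat U_k$;
\item[(b)] $|\hat U_{k+1}|\ge\delta'|U_k|$;
\item[(c)] $\rho(U_{k+2})\ge2\rho(U_k)$.
\end{enumerate}
\end{lem}

\pf Let $V=I^0$ be nice, let $r$ be the return time of $0$ to $V$, and put $R=T^r$. Let $N\le\infty$ be the least index with $R(0)\notin I^N$. For $j<N$ we have $I^{j+1}=I^1\cap R^{-1}(I^j)$. Put $V^+=I^N$ if $N<\infty$. If $N=\infty$, let $V^+$ be the interior of $\bigcap I^j$, which is a restrictive interval.

Entry to $V^+$ extends to $V$. This is the usual property of central cascades (compare Ref.~[\onlinecite{LS}]), and we recall the proof. Pull $V$ back along an orbit $x_0,\dots,x_t$ that first enters $V^+$ at time $t$. Suppose that some pull-back at a time $m<t$ contains $0$, and take the last such $m$. Then $x_m\in I^1$ and $t\ge m+r$.

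If $t=m+r$, then $R(x_m)\in V^+$. If $t>m+r$, the pull-back at time $m+r$ contains $R(0)$ but not $0$, so it lies in every $I^j$ with $j<N$. In both cases $x_m\in I^{j+1}$ for all $j<N$. As boundary points of $V^+$ never enter $V^+$, this gives $x_m\in V^+$, a contradiction.

Now start from the interior $J$ of a small restrictive interval of period $P$, and put $g=T^P|J$. Let $z$ be the orientation reversing fixed point of $g$, and let $V_0=(-|z|,|z|)$. This interval is nice, and $\rho(V_0)\ge2P=2\rho(J)$. By (R1) and (\ref{koebe}), $|g'(y)|\le C|y|/|J|$. Since $|g'(z)|>1$, we get $|V_0|\ge|J|/C$.

Put $V_{i+1}=V_i^+$, and stop at the first step with $N=\infty$. Call the last interval $J'=V_{h+1}$. The process does stop: every $V_i$ contains a fixed deeper restrictive interval, so the return times of $0$ to the $V_i$ are bounded. By (R2), $(1+\delta)V_{i+1}\subset V_i$ for $1\le i\le h$.

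For $i<h$, the first return of $0$ to $V_i$ misses $V_{i+1}$. So $0$ needs time at least $2\rho(V_i)$ to return to $V_{i+1}$. Points of $V_{i+2}$ first return to $V_{i+1}$ at the same time as $0$ does. Hence $\rho(V_{i+2})\ge2\rho(V_i)$.

List the intervals $J,V_1,\dots,V_{h+1}=J'$, omitting $V_1$ if $(1+\delta)V_1\not\subset V_0$ and $V_1\ne J'$. Repeat the construction from $J'$, and so on. The resulting list is $(U_k)$. To $U=V_{i+1}$ attach $\hat U=V_i$ if $(1+\delta)V_{i+1}\subset V_i$. Every other term is restrictive, and we attach $\hat U=(1+\delta)U$. This gives (a).

For (b), either $\hat U_{k+1}=U_k$, or $U_k$ is one of the intervals $J$ and $|\hat U_{k+1}|\ge|V_0|/(1+\delta)$. For (c), $\rho$ at least doubles in the step after each $J$. If neither $U_k$ nor $U_{k+1}$ is one of the $J$, the three terms are $V_i,V_{i+1},V_{i+2}$ with $i<h$.\fin

Almost every orbit enters every $U_k$ (Ref.~[\onlinecite{MS}], Chapter V). Take a density point $x$ of $E$ with this property, whose orbit avoids $0$. Its entry times $t_k$ to $U_k$ tend to infinity. The interval
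\[
H_k=U_k\cap(1+\delta)^{-1}\hat U_{k+1}
\]
contains $U_{k+1}$, and by (b) it fills a definite proportion of $U_k$.

By (a) and (\ref{koebe}), $T^{t_k}$ maps a neighbourhood of $x$ onto $U_k$, and $T^{t_{k+1}}$ maps another one onto $H_k$, both with uniformly bounded distortion. These neighbourhoods shrink to $x$, because no interval is mapped monotonically by all iterates. So the densities of $T^{t_k}(E)$ in $U_k$ and of $T^{t_{k+1}}(E)$ in $H_k$ tend to one. For large $k$ the two sets therefore meet, and Lemma~\ref{clock} gives $t_k=O((5/4)^k)$.

On the other hand, $t_{k+1}>t_k$ for infinitely many $k$. For those $k$, property (c) gives $t_{k+1}\ge\rho(U_k)\ge2^{k/2-1}$. Since $5/4<\sqrt2$, this is a contradiction. Theorem~\ref{T2} is proved.\fin

\section{Near-Chebyshev renormalization.}\label{cheb}

We choose a map whose renormalizations approach the Chebyshev map $x^2-2$. At each level, a typical orbit wanders chaotically for a random time before it falls into the next restrictive interval. The growth gained at one level is random, but the sum over the levels obeys a law of large numbers.

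These combinatorics were used for another purpose in Ref.~[\onlinecite{AL}]. Laws of large numbers along a nest of intervals also underlie Ref.~[\onlinecite{AM}].

\subsection{One renormalization.}

Let $\mathcal Q(\e)$ consist of the linearly rescaled restrictions of iterates of quadratic maps that have the form $g(x)=\phi(x^2)$, map $[-2,2]$ into itself, and satisfy
\[
g(\pm2)=2,\qquad \phi'>0,\qquad|\phi''/\phi'|\le\e .
\]
Write $v_i=g^i(0)$ and $v=v_1$. Let $\psi_\pm$ be the positive and negative inverse branches of $g$, defined on $[v,2]$.

We say that $g$ has \emph{type} $p\ge3$ if it has a restrictive interval $J=[-2\sigma,2\sigma]$ of period $p$, with $g(J)$ to the left of $0$ and $g^2(J),\dots,g^{p-1}(J)$ to the right. Its renormalization is $g_+(x)=-\sigma^{-1}g^p(\sigma x)$.

\begin{lem}\label{geom}
There are constants $p_*$ and $C$ such that, if $g\in\mathcal Q(\e)$ has type $p\ge p_*$ and $\e\le1/100$, then
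\[
2+v\le C(3/4)^p,\qquad\sigma\le C(3/4)^p,\qquad g_+\in\mathcal Q(C\sigma).
\]
If moreover $p\to\infty$, $p\e\to0$ and $g_+(0)\to-2$, then $\sigma\sim\frac\pi2\,4^{1-p}$.
\end{lem}

\pf The derivative $\phi'$ is within a factor $e^{4\e}$ of $(2-v)/4$. The condition $g(v)>0$ then forces $v<-1$. It follows that $2-g(x)\ge\frac43(2-x)$ on $[0,2]$, and hence
\begin{equation}\label{psi}
0\le2-\psi_+^i(y)\le4(3/4)^i .
\end{equation}
Since $|v_{p-i}|=\psi_+^i(v_p)$ for $1\le i<p$, this bounds $2+v$.

For large $p$ we get $0.95\le\phi'\le1.05$, and the negative fixed point $z$ of $g$ lies in $(-1.1,-0.9)$. As $J$ and $g(J)$ have disjoint interiors, $J\subset[z,-z]$. So $|v_i|\ge|z|$ and $|g'(v_i)|\ge4/3$ for $1\le i<p$.

On $g(J)$, the map $H=g^{p-1}$ has the inverse $\psi_-\psi_+^{p-2}$, which is defined on $(-3/2,3/2)$. We have $g_+(x)=\phi_+(x^2)$ with $\phi_+(s)=-\sigma^{-1}H(\phi(\sigma^2s))$. By (\ref{koebe}), $\phi_+$ has bounded distortion, so $\phi_+'\le C$. Using (\ref{koebe}) again,
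\[
|\phi_+''/\phi_+'|\le C\sigma\phi_+'+\e\sigma^2\le C\sigma .
\]
The identity $\phi_+'(0)=\sigma|H'(v)|\phi'(0)$ gives the bound on $\sigma$.

Under the last hypotheses, $\phi_+'(0)\to1$ and $\phi'=1+o(1/p)$. For fixed $i$, $\psi_+^i(v_p)\to2\cos(\pi/2^{i+1})$. Dominated convergence, justified by (\ref{psi}), and Vi\`ete's product give
\[
|H'(v)|\sim4^{p-1}\prod_{i\ge1}\cos\frac\pi{2^{i+1}}=\frac2\pi\,4^{p-1}.
\]
The asymptotics of $\sigma$ follow.\fin

\subsection{Choice of the parameter.}

The hypotheses on $A$ imply that $A'(w+u)\sim A'(w)$ for $u=O(\log w)$, and that $\log A'(w)=o(w)$. Integrating $A'$ over $[w-w^b,w]$ gives $A'(w)\le Cw^{-b}A(w)$. In particular
\begin{equation}\label{slow}
A(w+O(\log w))\sim A(w).
\end{equation}

Put $m(p)=4^{p-1}\log2$. This will be the mean growth at a level of type $p$. Take $w_0$ large and $s_0=A(w_0)$. Given $w_k$ and $s_k$, let $\bar p$ be the least integer $\ge3$ with $m(\bar p)/\log\bar p\ge A'(w_k)$. Set $p_k=\bar p+1$ if $s_k\le A(w_k)$, and $p_k=\bar p-2$ otherwise. Then define
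\[
m_k=m(p_k),\qquad s_{k+1}=s_k+m_k,\qquad w_{k+1}=w_k+\log p_k+\log\frac{s_{k+1}}{s_k}.
\]
With $P_k=p_0\cdots p_{k-1}$, we have $w_k=\log(P_ks_k)+\mathrm{const}$. Also $w_k\ge k$ and $p_k\le w_k$. Since $A'$ increases to infinity, $p_k\to\infty$, and $p_j\le p_k+3$ for $j\le k$.

We claim that
\begin{equation}\label{tune}
s_k\sim A(w_k),\qquad m_k\le k^{-b/2}s_k\ \text{ for large }k,\qquad p_{k+1}\le p_k+4 .
\end{equation}
Put $\Delta_k=A'(w_k)\log p_k$ and $e_k=s_k-A(w_k)$. By construction, $3\Delta_k\le m_k\le16\Delta_k$ if $e_k\le0$, and $m_k\le\Delta_k/3$ if $e_k>0$.

Assume inductively that $s_j\ge A(w_j)/2$ for $j\le k$. Then $m_j/s_j\le Cw_j^{-b}\log w_j$ is small, so $A(w_{j+1})-A(w_j)$ lies between $\Delta_j/2$ and $2\Delta_j$. Thus $e_j$ increases when $e_j\le0$ and decreases when $e_j>0$, by at most $16\Delta_j$. As $e_0=0$,
\[
|e_{k+1}|\le16\max_{j\le k}\Delta_j\le CA(w_k)\,w_k^{-b}\log w_k .
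\]
This closes the induction and proves the first two parts of (\ref{tune}). The third follows from $A'(w_{k+1})\le3A'(w_k)$.

Every sequence of renormalization types is realized in the real quadratic family (Ref.~[\onlinecite{MS}], Chapter II; Ref.~[\onlinecite{Ly2}]). Let $T$ realize $p_0,p_1,\dots$. Let $g_0\in\mathcal Q(0)$ be $T$ rescaled to $[-2,2]$, and put $g_{k+1}=(g_k)_+$.

If $w_0$ is large, Lemma~\ref{geom} applies inductively. It gives $g_k\in\mathcal Q(\e_k)$ with $\e_k\le1/100$ and, by (\ref{tune}), $p_k\e_k\to0$. Therefore
\begin{equation}\label{conv}
|g_k'|\le5,\qquad g_k\to x^2-2\ \text{ in }C^2,\qquad\sigma_k\sim\tfrac\pi2\,4^{1-p_k}.
\end{equation}

\subsection{Growth at one level.}

Let $k$ be large, and drop it from the notation. Let $Y=(z,-z)$, where $z\to-1$ is the negative fixed point of $g$. For $y$ uniformly distributed on $[-2,2]$, let $G$ be its entry time to $J$ under $g$, and put $\Ga=\log|(g^G)'(y)|$.

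\begin{lem}\label{level}
With constants independent of $k$:
\begin{enumerate}
\item[(a)] entry to the interior of $J$ extends to $Y$;
\item[(b)] $-Cp\le\log|(g^i)'(y)|\le\Ga+Cp$ for $0\le i\le G$, and $\Ga/\log5\le G\le Cp(\Ga+C)$;
\item[(c)] $\EE\,\Ga\sim m(p)$ as $k\to\infty$, and $\|\Ga\|_r\le C_r\,m(p)$ for every $r\ge1$.
\end{enumerate}
\end{lem}

\pf \emph{The return map.} Let $V=(-5/4,5/4)$. Since $\psi_+(J)$ is close to $\sqrt2$, the intervals $g^i(J)$, $1\le i<p$, miss $V$. For $2\le n\le p$, the inverse branches
\[
\omega_n^\pm=\psi_\pm\psi_-\psi_+^{n-2}
\]
of $g^n$ are diffeomorphisms on $(v,v_n)$. For $n<p$ this interval contains $V$.

The intervals $\omega_n^\pm(Y)$, $2\le n<p$, are adjacent return domains of $Y$, with return time $n$. Up to endpoints, they fill $Y$ except for a central domain $Y_c\supset J$, on which the return map is $R=g^p$. By (\ref{psi}), $\omega_n^\pm(Y)$ lies within $C(3/4)^{n/2}$ of $0$, and $Y_c$ lies within $C(3/4)^{p/2}$ of $0$.

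The map $R$ sends each component of $Y_c\setminus J$ onto $(z,-2\sigma)$, and it fixes $-2\sigma$. Moreover $|R'|\ge3$ on $Y_c\setminus J$. Indeed, $|R'(2\sigma)|=g_+'(2)\to4$. By (\ref{koebe}) applied to $g^{p-1}$, the quantity $|R'(y)|$ is comparable to $|y|/\sigma$ on $Y_c$, and it equals $(2+o(1))|y|/\sigma$ when $|y|/\sigma$ is bounded.

So almost every point of $Y\setminus J$ makes finitely many central returns, all outside $J$, followed by a non-central return. Let $F:Y\setminus J\to Y$ be the resulting map. Its inverse branches $\Psi$ are
\[
\omega_n^\pm\quad\text{and}\quad\omega_p^\pm(\omega_p^-)^j\omega_n^-\qquad(2\le n<p,\ j\ge0).
\]
All of them are defined on $V$, because $\omega_n^-(V)\subset(v,-2\sigma)$ and $\omega_p^-$ maps $(v,-2\sigma)$ into itself. By (\ref{koebe}), $\Psi''/\Psi'$ is uniformly bounded on $Y$. A branch of the second kind has an image in $Y_c$, of length at most $3^{-j-1}|\omega_n^-(Y)|$. Hence
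\begin{equation}\label{sum}
\sum_\Psi|\Psi(Y)|^{1/2}\le C .
\end{equation}

A point outside $Y$ first enters $Y$ through an inverse branch $\psi_\pm\psi_+^i$, $i\ge0$. This branch is defined on $V$, and the image of $Y$ under it has length $O((3/4)^i)$. Composing it with branches $\Psi$, each of which maps $Y$ into $Y$, proves (a).

\emph{Expansion.} On $Y$ use the coordinate $\xi=\pi^{-1}\arcsin(x/2)$, in which $x^2-2$ has slopes $\pm2$. In this coordinate the length of $Y$ tends to $1/3$. By (\ref{conv}), the length $\mu$ of $J$ satisfies $\mu\sim4^{1-p}$.

For fixed $n$, the branch $\omega_n^\pm$ converges in $C^2$ to an affine map with slope of modulus $2^{-n}$. The branches with large $n$ have short images and bounded distortion. Together with $|R'|\ge3$, this shows that every first return from $Y\setminus J$ to $Y$ expands $\xi$ by at least $2$. Using also (\ref{sum}), and writing $X=\log|F'|$ in the coordinate $\xi$, we get
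\begin{equation}\label{lin}
\sum_\Psi|\Psi(Y)|\sup_Y\Big|\frac{\Psi''}{\Psi'}\Big|\to0,\qquad
\int_{Y\setminus J}X\,d\xi\to\sum_{n\ge2}\frac23\,2^{-n}\,n\log2=\log2 .
\end{equation}
For the same reason, $\int_{Y\setminus J} X^r\,d\xi\le C_r$.

Before the first visit to $Y$ we have $|g'|\ge3/2$. Each later return takes at most $p$ steps and expands $\xi$ by at least $2$. Also $|g'|\le5$ everywhere. Comparing any time with the preceding and following visits to $Y$ gives (b).

\emph{The mean.} Let $h_0$ be the density, in $\xi$, of the point of first entry to $Y$. Define
\[
h_{n+1}=\sum_\Psi(h_n\circ\Psi)|\Psi'| .
\]
Then $h_n$ is the density after $n$ steps of $F$, on the event that $J$ was not reached earlier. Put $\ell_n=\sup|h_n'/h_n|$. By (\ref{koebe}), $\ell_0\le C$. Differentiating the recursion gives
\[
\ell_{n+1}\le\frac{\ell_n}2+\sup_Y\sum_\Psi\frac{(h_n\circ\Psi)|\Psi'|}{h_{n+1}}\Big|\frac{\Psi''}{\Psi'}\Big| .
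\]
The weights in the sum add up to one, so $\ell_n$ is bounded. Each weight is then at most $C|\Psi(Y)|$. By (\ref{lin}), $\ell_n\le C2^{-n}+o(1)$, uniformly in $n$.

In particular, $\int_Yh_n\le(1-\mu/C)^n$ and $\sum_n\int_Jh_n=1$. Up to a term whose moments are all bounded, $\Ga$ is the sum of $X$ along the $F$-orbit until $J$ is reached. The mean of this sum is $\sum_n\int_{Y\setminus J}Xh_n$. For $n\ge n_1$,
\[
\int_{Y\setminus J}Xh_n=\big(1+O(2^{-n_1})+o(1)\big)\frac{\log2}\mu\int_Jh_n .
\]
The terms with $n<n_1$ contribute $O(n_1)$ to the mean and $O(n_1\mu)$ to $\sum_n\int_Jh_n$. Letting $k\to\infty$ and then $n_1\to\infty$ gives $\EE\,\Ga\sim(\log2)/\mu\sim m(p)$.

Finally, Minkowski's inequality gives
\[
\|\Ga\|_r\le C_r+C_r\sum_n(1-\mu/C)^{n/r}\le C_r'/\mu .
\]
This proves (c).\fin

\section{Typical orbits.}\label{typ}

We now prove Theorem~\ref{T3}. Let $J_k$ be the restrictive interval of $T$ of period $P_k$, so that $g_k$ is a rescaling of $T^{P_k}|J_k$. Let $t_k(x)$ be the entry time to $J_k$, which is finite almost everywhere. Put
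\[
\Ga_k=L_{t_{k+1}}-L_{t_k},\qquad G_k=\frac{t_{k+1}-t_k}{P_k},\qquad B_k=p_0+\dots+p_k .
\]
Since $p_j=o(m_j)$, we have $B_k=o(s_k)$. Finitely many levels do not affect the limits below, so we use Lemma~\ref{level} from some $k_0$ on.

\emph{Growth at the entry times.} Normalize Lebesgue measure on $I$. Let $\mathcal F_k$ be generated by the domains of the first entry map to $J_k$. These $\sigma$-algebras increase. By Lemma~\ref{level}(a) and (\ref{koebe}), the distortion of $T^{t_k}$ on each domain is $1+O(\sigma_{k-1})$.

So, given $\mathcal F_k$, the point $T^{t_k}(x)$ has density $1+o(1)$ with respect to the uniform law on $J_k$. Lemma~\ref{level}(c) gives $\EE[\Ga_k|\mathcal F_k]\sim m_k$, uniformly. The distortion bound also gives $\Ga_k=\EE[\Ga_k|\mathcal F_{k+1}]+O(1)$.

The martingale differences $D_k=\EE[\Ga_k|\mathcal F_{k+1}]-\EE[\Ga_k|\mathcal F_k]$ satisfy $\|D_k\|_r\le C_rm_k$. We have $m_j\le Cm_k$ for $j\le k$. For $r\ge2$, Burkholder's inequality (Ref.~[\onlinecite{Bu}]), Minkowski's inequality and (\ref{tune}) yield
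\[
\Big\|\sum_{k_0\le j<k}D_j\Big\|_r\le C_r\Big(\sum_{j<k}m_j^2\Big)^{1/2}\le C_r'(m_ks_k)^{1/2}\le C_r'k^{-b/4}s_k .
\]
Take $r>4/b$. By Markov's inequality and the Borel--Cantelli lemma, $\sum_{k_0\le j<k}D_j=o(s_k)$ almost everywhere. As $k=o(s_k)$, we conclude that
\begin{equation}\label{lln}
L_{t_k}(x)\sim s_k\qquad\text{for almost every }x .
\end{equation}

\emph{Growth at all times.} Let $y\in J_k$ and $0<l<P_k$. Write $l=\sum_{j<k}l_jP_j$ with $0\le l_j<p_j$. Starting from $y$, the map $T^l$ consists of $l_{k-1}$ steps of $g_{k-1}$, then $l_{k-2}$ steps of $g_{k-2}$, and so on. The remaining $P_k-l$ iterates split in the same way, with the levels in increasing order. By (\ref{conv}), both pieces have derivative at most $5^{B_k}$ in modulus.

The first bound controls $L_n$ from above by its value at the preceding visit to $J_k$. The second controls it from below by its value at the following visit. With Lemma~\ref{level}(b), we obtain for $t_k\le n\le t_{k+1}$
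\[
L_{t_k}-CB_k\le L_n\le L_{t_{k+1}}+CB_k .
\]
Since $s_{k+1}\sim s_k$, it follows that $L_n\sim s_k$, uniformly in this range.

\emph{The time scale.} We show that $A(\log n)\sim s_k$ in the same range. By Lemma~\ref{level}(b) and (\ref{lln}),
\[
t_{k+1}=\sum_{j\le k}G_jP_j=O(P_k\,p_k\,s_k).
\]
So $\log n\le w_k+O(\log w_k)$. By (\ref{slow}) and (\ref{tune}), $A(\log n)\le(1+o(1))s_k$.

For the lower bound, fix $\eta\in(0,1)$. Let $k'$ be the largest index with $s_{k'}\le(1-\eta)s_k$, so that $s_{k'}\sim(1-\eta)s_k$. By (\ref{lln}), $\sum_{k'\le j<k}\Ga_j\sim\eta s_k$. Since $G_j\ge\Ga_j/\log5$, for large $k$ we have
\[
t_k\ge P_{k'}\sum_{k'\le j<k}G_j\ge\frac\eta2\,P_{k'}s_{k'} .
\]
Hence $\log n\ge w_{k'}-O(1)$, and $A(\log n)\ge(1-\eta+o(1))s_k$. As $\eta$ is arbitrary, the first limit in (\ref{pesin}) is proved.

\emph{The information.} For $t_k\le n\le t_{k+1}$, the interval $Z_n(x)$ contains the entry domain to $J_{k+1}$ around $x$. That domain has length comparable to $|J_{k+1}|\exp(-L_{t_{k+1}})$. By (\ref{conv}), $-\log|J_{k+1}|\le CB_k$. Thus
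\[
-\log|Z_n(x)|\le L_{t_{k+1}}+CB_k=(1+o(1))A(\log n).
\]

Conversely, $\int_Z|(T^n)'|\le|I|$ on each interval of monotonicity $Z$. So the set where $|(T^n)'(x)|>n^2/|Z_n(x)|$ has measure at most $|I|^2/n^2$. By the Borel--Cantelli lemma, for almost every $x$ and all large $n$,
\[
-\log|Z_n(x)|\ge L_n(x)-2\log n .
\]
Since $\log n=o(A(\log n))$, the second limit in (\ref{pesin}) follows. Theorem~\ref{T3} is proved.\fin

\end{document}
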